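# Minimax estimation of Gaussian entropy and mutual information from few and corrupted observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the differential entropy of a $d$-dimensional Gaussian vector with arbitrary unknown covariance from $n$ observations, $k$ of which have been replaced by an adversary who sees all the data. For $n\ge(1+\eta)d$ and $k$ up to a constant fraction of $n$, the minimax error is shown to be of order $\sqrt{d/n}+\sqrt d\,k/n$, with no logarithmic factor. Robust entropy estimation therefore needs only linearly many observations, whereas robust estimation or testing of the covariance in Frobenius norm needs order $d^2$. The estimator averages max–min statistics of subsample determinants and does not need to know $k$. The minimax rates for conditional entropy, for mutual information and under differential privacy are also determined.

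## I. Introduction

The entropy of a Gaussian vector, and the mutual information between two jointly Gaussian vectors, are combinations of log-determinants of the covariance matrix. Their estimation from clean data is well understood. When $d$ is comparable to $n$, the log-determinant of the sample covariance matrix is strongly biased, but the bias depends on $n$ and $d$ only [1], [2]. Removing it leaves an error of order $\sqrt{d/n}$, which is minimax [3]. The entropy can thus be estimated within an additive constant from $O(d)$ observations.

One corrupted observation can move this estimate arbitrarily far. The usual remedy is to plug in a robust estimate of the covariance. Suppose that a fraction $\rho$ of the data is corrupted.

- Estimators that are optimal in operator norm [4] guarantee an entropy error of order $d(\sqrt{d/n}+\rho)$.
- Estimators that are accurate in Frobenius norm [5] give $\rho\sqrt d$ up to logarithms, but they use at least order $d^2$ observations. Order $d^2$ is necessary even to test the covariance robustly in this norm [6].
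- A median of estimates computed on disjoint blocks needs $d$ observations per block. It tolerates only order $n/d$ corruptions.

When $n$ is proportional to $d$ and $\rho$ is a small constant, none of these methods guarantees an error below order $d$. To our knowledge, the minimax error in this regime was not known.

We determine it up to constant factors. As soon as $n\ge(1+\eta)d$, it equals
$$\sqrt{d/n}+\rho\sqrt d .$$
The first term is the clean rate. The second would remain even with infinitely many observations and a covariance known up to a scalar. The unknown shape of the covariance therefore costs only a constant factor.

The estimator compares all subsamples of one fixed size, so that their log-determinants share the same bias. From them we form a monotone sequence of max–min statistics, in which a corruption of $k$ rows shifts the index by at most $k$. Averaging the sequence turns this shift into a short telescoping sum. Gaussian concentration then controls both the average and the total range of the sequence.

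Several ingredients have earlier sources. Optimizing a determinant over subsamples goes back to Rousseeuw [7]. Stability over all large subsamples underlies resilience [8] and robust mean testing [9]. Extrema over subsamples that interlace between neighboring data sets are used in differential privacy [10], [11], and nested minima and maxima of this kind appear in [11]. Our contribution is to combine such statistics with exact centering and concentration, which yields the sharp rate. The estimator takes exponential time, and we make no claim about efficient algorithms.

Section II states the problem. Section III constructs the estimator and proves its optimality. Section IV treats privacy, and Section V concludes. The longer proofs are in the appendices.

*Notations.* For a matrix $\mathbf A$, we write $\|\mathbf A\|$, $\|\mathbf A\|_F$ and $s_{\min}(\mathbf A)$ for its spectral norm, Frobenius norm and smallest singular value. The submatrix with rows in $S$ is $\mathbf A_S$. The number of rows in which two matrices differ is $d_H(\mathbf A,\mathbf A')$. The Laplace law with scale $\lambda$ is $\mathrm{Lap}(\lambda)$. The positive constants $c,C$ depend only on the number $\eta$ of Assumption 2.

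## II. Observation model and problem setting

### A. Observation model

Let $p\ge1$, $q\ge0$ and $d=p+q$.

**Assumption 1.** The rows of $\mathbf Z=[\mathbf X,\mathbf Y]\in\mathbb R^{n\times d}$ are independent copies of $(X,Y)\sim\mathcal N(0,\boldsymbol\Sigma)$, with $X\in\mathbb R^q$ and $Y\in\mathbb R^p$. The matrix $\boldsymbol\Sigma$ is positive definite and otherwise arbitrary.

The parameter of interest is
$$\theta=\log\det\boldsymbol\Sigma-\log\det\boldsymbol\Sigma_{XX}=2h(Y\mid X)-p\log(2\pi e).$$
An empty determinant equals one, so $q=0$ gives the entropy of the whole vector.

The statistician receives a matrix $\mathbf Z'$ with $d_H(\mathbf Z,\mathbf Z')\le k$. Both the positions and the values of the altered rows may depend on $\mathbf Z$. The minimax error $R_\theta(k,\beta)$ is the infimum of the numbers $r$ for which some estimator $\hat\theta$ satisfies
$$\sup_{\boldsymbol\Sigma}\ \mathbb P\Big(\sup_{\mathbf Z':\,d_H(\mathbf Z,\mathbf Z')\le k}|\hat\theta(\mathbf Z')-\theta|>r\Big)\le\beta .$$
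We define $R_I(k,\beta)$ in the same way for the mutual information $I=I(X;Y)$.

### B. The subsample estimators

For $S\subseteq\{1,\dots,n\}$, let
$$\Phi_S(\mathbf Z)=\log\det(\mathbf Z_S^{\mathsf T}\mathbf Z_S)-\log\det(\mathbf X_S^{\mathsf T}\mathbf X_S)\tag{1}$$
if $\mathbf Z_S$ has rank $d$. Otherwise let $\Phi_S(\mathbf Z)=0$. Then $\Phi_S$ is finite on every input and depends only on the rows in $S$. The standard estimator is (1) on the full sample, minus its bias.

### C. The dimension regime

**Assumption 2.** For a fixed $\eta\in(0,1]$ we have $n\ge(1+\eta)d$. Moreover $\gamma n\ge6$, where $\gamma=\eta/(2+2\eta)$.

Set
$$b=n-\lfloor\gamma n\rfloor,\qquad \ell=\lfloor\gamma n/3\rfloor .$$
Since $\gamma\le1/4$, we have $n\ge24$ and
$$b\ge\tfrac34n,\qquad b-d\ge\gamma n,\qquad b+3\ell\le n,\qquad \ell\ge\gamma n/6.\tag{2}$$
From now on, $S$ always denotes a subset of size $b$. We also use the constants
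$$t=(96e^2)^{-1/\gamma},\qquad \Lambda=\frac{2\sqrt p}{t\sqrt n},\qquad w=\frac{16\sqrt p}{t},$$
which we have not optimized.

## III. Optimal estimation under corruption

### A. Behavior of the subsample estimators

We first remove the unknown covariance from the analysis.

**Lemma 1.** Under Assumptions 1 and 2, there is an $n\times d$ matrix $\mathbf G$ of independent standard Gaussian entries such that, almost surely,
$$\Phi_S(\mathbf Z)=\theta+\Phi_S(\mathbf G)\quad\text{for all }S.$$

*Proof.* Write $\boldsymbol\Sigma=\mathbf R^{\mathsf T}\mathbf R$ with $\mathbf R$ upper triangular, and let $\mathbf G=\mathbf Z\mathbf R^{-1}$. Almost surely, every $\mathbf G_S$ has rank $d$. The matrix $\mathbf X$ is the first $q$ columns of $\mathbf G$ multiplied by the leading $q\times q$ block of $\mathbf R$. Passing from $\mathbf G$ to $\mathbf Z$ therefore multiplies the two determinants in (1) by $\det\boldsymbol\Sigma$ and $\det\boldsymbol\Sigma_{XX}$. ∎

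The next lemma controls all subsamples at once. Define
$$\mathcal G=\{\mathbf A\in\mathbb R^{n\times d}:\ s_{\min}(\mathbf A_S)\ge t\sqrt n\ \text{ for all }S\}.$$

**Lemma 2.** Under Assumption 2, the following hold.

1. $\mathbb P(\mathbf G\notin\mathcal G)\le2e^{-2n}$.
2. Every $\Phi_S$ is $\Lambda$-Lipschitz on $\mathcal G$ for the Frobenius norm.
3. Let $F$ be measurable and $\Lambda$-Lipschitz on $\mathcal G$, and let $m_F$ be a median of $F(\mathbf G)$. Then, for $u\ge0$,
$$\mathbb P\big(\mathbf G\in\mathcal G,\ |F(\mathbf G)-m_F|>\Lambda(1+u)\big)\le e^{-u^2/2}.$$
4. With probability at least $1-3e^{-2n}$, we have $\mathbf G\in\mathcal G$ and
$$\max_S\Phi_S(\mathbf G)-\min_S\Phi_S(\mathbf G)\le w.$$

*Proof.* See Appendix A. ∎

Item 4 already gives error $O(\sqrt p)$ under a constant fraction of corruptions. The next construction makes the error proportional to that fraction.

### B. The max–min estimator

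For $b\le a\le n$, let
$$Q_a(\mathbf Z)=\max_{|T|=a}\ \min_{S\subseteq T}\Phi_S(\mathbf Z).$$
This sequence is non-increasing in $a$. It runs from $Q_b=\max_S\Phi_S$ to $Q_n=\min_S\Phi_S$. We average it over its middle part:
$$M(\mathbf Z)=\frac1\ell\sum_{a=b+\ell+1}^{b+2\ell}Q_a(\mathbf Z).$$

**Lemma 3.** Let $\mathbf Z,\mathbf Z'$ be arbitrary matrices with $d_H(\mathbf Z,\mathbf Z')\le k$.

1. For $b\le a\le n$, we have $Q_a(\mathbf Z')\le Q_{a-k}(\mathbf Z)$ if $a-k\ge b$, and $Q_a(\mathbf Z')\ge Q_{a+k}(\mathbf Z)$ if $a+k\le n$.
2. If $k\le\ell$, then
$$|M(\mathbf Z')-M(\mathbf Z)|\le\frac k\ell\big(Q_b(\mathbf Z)-Q_n(\mathbf Z)\big).$$

Both statements remain true if one non-decreasing function is applied to all the $Q_a$ before averaging.

*Proof.* Let $T$ attain the maximum in $Q_a(\mathbf Z')$. It contains a set $T_0$ of $a-k$ rows on which the two matrices agree. Hence
$$Q_{a-k}(\mathbf Z)\ge\min_{S\subseteq T_0}\Phi_S(\mathbf Z)=\min_{S\subseteq T_0}\Phi_S(\mathbf Z')\ge Q_a(\mathbf Z').$$
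Exchanging the two matrices gives the second inequality of item 1.

By (2), item 1 applies to every index in the average when $k\le\ell$. With all $Q$'s evaluated at $\mathbf Z$,
$$\ell\big(M(\mathbf Z')-M(\mathbf Z)\big)\le\sum_{a=b+\ell+1}^{b+2\ell}(Q_{a-k}-Q_a)=\sum_{j=1}^k\big(Q_{b+\ell+1-j}-Q_{b+2\ell+1-j}\big)\le k(Q_b-Q_n).$$
The lower bound follows in the same way from $Q_{a+k}$. The argument for item 2 uses only monotonicity and item 1, and a non-decreasing function preserves both. ∎

Let $\mu$ be a median of $M(\mathbf G)$. This number depends only on $n,p,q,\eta$. Our estimator is
$$\hat\theta(\mathbf Z')=M(\mathbf Z')-\mu.\tag{3}$$
The constant $\mu$ removes both the dimensional bias of the log-determinant and the bias caused by taking extrema.

**Theorem 1 (Error of the max–min estimator).** Let Assumptions 1 and 2 hold, and let $\beta\in(0,1)$. With probability at least $1-\beta-3e^{-2n}$, every $k\le\ell$ and every $\mathbf Z'$ with $d_H(\mathbf Z,\mathbf Z')\le k$ satisfy
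$$|\hat\theta(\mathbf Z')-\theta|\le\Lambda\Big(1+\sqrt{2\log(1/\beta)}\Big)+\frac{wk}{\ell}.$$

*Proof.* The proof has three steps.

1. By Lemma 1, $Q_a(\mathbf Z)=\theta+Q_a(\mathbf G)$ for all $a$. Lemma 3-2) then gives
$$|\hat\theta(\mathbf Z')-\theta|\le|M(\mathbf G)-\mu|+\frac k\ell\big(Q_b(\mathbf G)-Q_n(\mathbf G)\big).$$
The right-hand side involves neither $\boldsymbol\Sigma$ nor the altered rows.

2. By Lemma 2-4), outside an event of probability $3e^{-2n}$ we have $\mathbf G\in\mathcal G$ and $Q_b(\mathbf G)-Q_n(\mathbf G)\le w$.

3. Maxima, minima and averages preserve Lipschitz constants. By Lemma 2-2), $M$ is therefore $\Lambda$-Lipschitz on $\mathcal G$. Lemma 2-3) with $u=\sqrt{2\log(1/\beta)}$ bounds $|M(\mathbf G)-\mu|$ outside a further event of probability $\beta$. ∎

**Remark 1.** Lemma 3-1) also gives confidence intervals free of unspecified constants. For $k\le\ell$, it shows that
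$$\frac1\ell\sum_aQ_{a+k}(\mathbf G)\le M(\mathbf Z')-\theta\le\frac1\ell\sum_aQ_{a-k}(\mathbf G),$$
with $a$ ranging as in the definition of $M$. The laws of the two bounds do not depend on $\boldsymbol\Sigma$. Their quantiles yield a finite-sample interval that is valid against every adversary.

### C. The minimax rates

We can now state the main result.

**Theorem 2 (Minimax rates).** Let Assumptions 1 and 2 hold. For $0\le k\le\ell$ and $e^{-n}\le\beta\le1/8$, set
$$r_n=\sqrt{\frac{\log(1/\beta)}n}+\frac kn .$$
Then
$$c\sqrt p\;r_n\le R_\theta(k,\beta)\le C\sqrt p\;r_n .\tag{4}$$
If $q\ge1$, then also
$$c\sqrt{\min(p,q)}\;r_n\le R_I(k,\beta)\le C\sqrt{\min(p,q)}\;r_n .\tag{5}$$
The upper bounds are attained by estimators that depend on neither $k$ nor $\beta$.

*Proof.* Since $3e^{-2n}\le\beta/2$, Theorem 1 at level $\beta/2$, together with (2), gives the upper bound in (4).

For (5), we may assume $p\le q$ by symmetry. We have
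$$2I=\log\det\boldsymbol\Sigma_{YY}-\theta .$$
Estimate $\theta$ by (3). Estimate the first term by applying (3) to the last $p$ columns alone, which contain at most $k$ altered rows. Apply Theorem 1 twice at level $\beta/4$, and note that $6e^{-2n}\le\beta/2$.

The lower bounds are proved in Appendix B. ∎

In particular, $O(d+d/\alpha^2)$ observations suffice to estimate the entropy within $\alpha$ with probability $7/8$. This remains true when a fraction $c\min(1,\alpha/\sqrt d)$ of them is corrupted. By (5), the mutual information between a scalar and $q$ other variables can be estimated within $C(n^{-1/2}+k/n)$, even when $q$ is proportional to $n$.

**Remark 2.** The lower bounds also hold in Huber's model, where each observation is independently drawn from a fixed unknown distribution with probability $k/n$; see Appendix B. Allowing the adversary to inspect the data does not worsen the rate.

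## IV. Optimal estimation under privacy

A randomized estimator $\mathcal A$ is $(\varepsilon,\delta)$-differentially private if
$$\mathbb P(\mathcal A(\mathbf Z)\in E)\le e^\varepsilon\,\mathbb P(\mathcal A(\mathbf Z')\in E)+\delta$$
for all events $E$ and all matrices with $d_H(\mathbf Z,\mathbf Z')\le1$.

Lemma 3 holds for arbitrary matrices, so it also yields a private estimator. As in [12], we first find a coarse interval and then release a clipped average. The interval is found by the propose–test–release method of [13].

**Theorem 3 (Private estimation).** Let Assumptions 1 and 2 hold, and let $0<\delta\le\varepsilon\le1$.

1. There is an $(\varepsilon,\delta)$-differentially private estimator with the following property. Let $e^{-n}\le\beta\le1/8$ and $k\le\ell/2$, and suppose that
$$\ell\ge\frac6\varepsilon\log\frac4{\delta\beta}.$$
Against every adversary who alters at most $k$ rows before the estimator is run, its error is, with probability at least $1-\beta$, at most
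$$C\sqrt p\left(\sqrt{\frac{\log(1/\beta)}n}+\frac kn+\frac{\log(1/\beta)}{n\varepsilon}\right).$$

2. Suppose that an $(\varepsilon,\delta)$-differentially private estimator has error at most $r$ with probability $7/8$, for every $\boldsymbol\Sigma$ and every such adversary. Then
$$r\ge c\sqrt p\left(\frac1{\sqrt n}+\frac kn+\frac1{n\varepsilon}\right).$$

*Proof.* See Appendix C. ∎

The two bounds match at any fixed confidence level $\beta\le1/8$. The sample size needed for accuracy $\alpha$ in the entropy is thus at most a constant times
$$d+\frac d{\alpha^2}+\frac{\sqrt d}{\alpha\varepsilon}+\frac{\log(1/\delta)}\varepsilon .$$

## V. Conclusion

We have determined, up to constants, the minimax error for Gaussian entropy, conditional entropy and mutual information under adversarial corruption, whenever the sample size exceeds the dimension by a fixed factor. No condition on the covariance is needed, and the same construction gives an optimal private estimator. Two questions remain open: whether these rates can be reached in polynomial time with $n=O(d)$, and what the rate is when $n/d\to1$.

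## Appendix A. Proof of Lemma 2

**Item 1.** We use the bound [14]
$$\mathbb P\big(\|\mathbf G\|>\sqrt n+\sqrt d+u\big)\le e^{-u^2/2}.$$
It gives $\mathbb P(\|\mathbf G\|>4\sqrt n)\le e^{-2n}$.

Take a $(t/4)$-net of the unit sphere of $\mathbb R^d$ with at most $(12/t)^d$ points. Suppose that $\|\mathbf G\|\le4\sqrt n$ and $s_{\min}(\mathbf G_S)<t\sqrt n$. Then some point $\mathbf v$ of the net satisfies $\|\mathbf G_S\mathbf v\|<2t\sqrt n$.

For fixed $S$ and $\mathbf v$, the variable $\|\mathbf G_S\mathbf v\|^2$ is $\chi^2_b$. Chernoff's bound gives $\mathbb P(\chi_b^2\le xb)\le(ex)^{b/2}$ for $x<1$. Here $x=4t^2n/b\le16t^2/3$, so this probability is at most $(4t)^b$.

A union bound over $S$ and $\mathbf v$, together with (2), yields
$$\mathbb P(\mathbf G\notin\mathcal G)\le e^{-2n}+2^n(12/t)^d(4t)^b\le e^{-2n}+96^nt^{\gamma n}=2e^{-2n}.$$

**Item 2.** By the Schur complement formula and least squares, every $\mathbf A\in\mathcal G$ satisfies
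$$\Phi_S(\mathbf A)=\min_{\mathbf D}\ \log\det(\mathbf D^{\mathsf T}\mathbf A_S^{\mathsf T}\mathbf A_S\mathbf D).\tag{6}$$
The minimum is over $d\times p$ matrices $\mathbf D$ whose last $p$ rows form the identity.

Let $\mathbf A,\mathbf A'\in\mathcal G$, and let $\mathbf D$ be optimal for $\mathbf A$. Put
$$\mathbf V=\mathbf D(\mathbf D^{\mathsf T}\mathbf A_S^{\mathsf T}\mathbf A_S\mathbf D)^{-1/2}.$$
The columns of $\mathbf A_S\mathbf V$ are orthonormal. Hence $\|\mathbf V\|\le1/(t\sqrt n)$ and
$$\|\mathbf A'_S\mathbf V\|_F\le\sqrt p+\frac{\|\mathbf A'-\mathbf A\|_F}{t\sqrt n}.$$
Use the same $\mathbf D$ in (6) for $\mathbf A'$, and apply the arithmetic–geometric mean inequality:
$$
\begin{aligned}
\Phi_S(\mathbf A')-\Phi_S(\mathbf A)
&\le\log\det\big((\mathbf A'_S\mathbf V)^{\mathsf T}\mathbf A'_S\mathbf V\big)
\le p\log\frac{\|\mathbf A'_S\mathbf V\|_F^2}p\\
&\le2p\log\left(1+\frac{\|\mathbf A'-\mathbf A\|_F}{t\sqrt{np}}\right)
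\le\Lambda\|\mathbf A'-\mathbf A\|_F .
\end{aligned}
$$
Exchanging $\mathbf A$ and $\mathbf A'$ proves the claim. No path between them inside $\mathcal G$ is needed.

**Item 3.** Let $\Psi$ be the standard normal distribution function. The Gaussian isoperimetric inequality [15] states that a set $B$ of Gaussian measure at least $\Psi(x)$ satisfies
$$\mathbb P(\operatorname{dist}(\mathbf G,B)\ge s)\le1-\Psi(x+s),\qquad s>0.$$
By item 1, the set $B=\mathcal G\cap\{F\le m_F\}$ has measure at least $1/4>\Psi(-1)$. Therefore
$$\mathbb P(\operatorname{dist}(\mathbf G,B)\ge1+u)\le1-\Psi(u)\le\tfrac12e^{-u^2/2}.$$
If $\mathbf G\in\mathcal G$ is at distance less than $1+u$ from $B$, then $F(\mathbf G)\le m_F+\Lambda(1+u)$. The same argument applied to $-F$ bounds the lower tail.

**Item 4.** The variables $\Phi_S(\mathbf G)$ all have the same law, and hence a common median $\varphi$. Apply item 3 with $u=3\sqrt n$, for which
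$$\Lambda(1+u)\le4\Lambda\sqrt n=w/2 .$$
The probability that $\mathbf G\in\mathcal G$ and that $|\Phi_S(\mathbf G)-\varphi|>w/2$ for some $S$ is at most $2^ne^{-9n/2}\le e^{-2n}$. Adding item 1 completes the proof. ∎

## Appendix B. Proof of the lower bounds in Theorem 2

The arguments below also apply to randomized estimators. We use two standard inequalities [16]. Pinsker's inequality is $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$. The Bretagnolle–Huber inequality says that the two error probabilities of any test sum to at least $\frac12e^{-\mathrm{KL}}$.

For $s\ge0$, let $P_s$ be the law of one row with covariance $\operatorname{diag}(\mathbf I_q,e^s\mathbf I_p)$. Then $\theta=ps$, and
$$\mathrm{KL}(P_0\|P_s)=\frac p2(e^{-s}-1+s)\le\frac{ps^2}4,\qquad \mathrm{TV}(P_0,P_s)\le s\sqrt{p/8}.\tag{7}$$
An estimator with error $r<ps/2$ at level $\beta$ gives a test between $P_0$ and $P_s$ whose two error probabilities sum to at most $2\beta$.

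*Sampling term.* Take $s=\sqrt{\log(1/(4\beta))/(np)}$. On clean data, the error probabilities of any test sum to at least
$$\tfrac12(4\beta)^{1/4}>2\beta .$$
Hence $r\ge ps/2$. Since $\beta\le1/8$, we have $\log(1/(4\beta))\ge\frac13\log(1/\beta)$, so
$$r\ge\sqrt{\frac{p\log(1/\beta)}{12n}} .$$

*Corruption term.* For $k\ge1$, take $s=k/(n\sqrt{2p})$. By (7), $\mathrm{TV}(P_0,P_s)\le k/(4n)$. Couple samples $\mathbf Z^{(0)}$ and $\mathbf Z^{(s)}$ from the two laws optimally, row by row. Markov's inequality gives
$$\mathbb P\big(d_H(\mathbf Z^{(0)},\mathbf Z^{(s)})>k\big)\le\tfrac14 .$$
Under $P_0$, let the adversary substitute $\mathbf Z^{(s)}$ whenever this changes at most $k$ rows. Under $P_s$, let it do nothing. The two observed laws are within total variation $1/4$. The error probabilities of any test thus sum to at least $3/4>2\beta$, and
$$r\ge\frac{ps}2=\frac{k\sqrt p}{2\sqrt2\,n}.$$
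The larger of the two bounds is at least their average, which proves (4).

*Mutual information.* Assume $p\le q$. Let $X$ and $\xi$ be independent standard Gaussian vectors, and set
$$Y=(X_1,\dots,X_p)+e^{s/2}\xi .$$
The bounds (7) still hold. The mutual information is $I_s=\frac p2\log(1+e^{-s})$, and $I_0-I_s\ge ps/8$ for $0\le s\le1$. Both values of $s$ used above are at most one. The same two arguments therefore prove the lower bound in (5).

*Huber's model.* Let $\tau=\mathrm{TV}(P_0,P_s)$, and let $f_0,f_s$ be the densities. The density $\max(f_0,f_s)/(1+\tau)$ dominates both $(1-\tau)f_0$ and $(1-\tau)f_s$. When $\tau\le k/n$, it is thus a Huber contamination of both laws at level $k/n$, and no test can distinguish them. This proves Remark 2. ∎

## Appendix C. Proof of Theorem 3

### A. The estimator

Consider two partitions of $\mathbb R$ into half-open cells of length $3w$, one shifted from the other by $3w/2$. Every closed interval of length at most $w$ lies in a cell of at least one partition. Put $a_0=b+\ell$.

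For each partition and any input $\mathbf Z$, let $J(\mathbf Z)$ be the cell containing $Q_{a_0}(\mathbf Z)$, and let
$$D(\mathbf Z)=\max\{0\le j\le\ell:\ Q_{a_0-j}(\mathbf Z)\in J(\mathbf Z)\text{ and }Q_{a_0+j}(\mathbf Z)\in J(\mathbf Z)\}.$$
The estimator uses independent noise variables and proceeds as follows.

1. For each partition, release $J(\mathbf Z)$ if
$$D(\mathbf Z)+\mathrm{Lap}(3/\varepsilon)>\frac3\varepsilon\log\frac2\delta .$$
If neither cell is released, output zero.

2. Otherwise, enlarge the first released cell by $w$ on each side, and call the closure $\bar J$. It has length $5w$. Clip every $Q_a(\mathbf Z)$ to $\bar J$, and let $\bar M(\mathbf Z)$ be the corresponding average. Output
$$\bar M(\mathbf Z)-\mu+\mathrm{Lap}\big(15w/(\ell\varepsilon)\big).$$

### B. Privacy

We use the Laplace mechanism, adaptive composition and group privacy in their standard forms [17].

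Let $d_H(\mathbf Z,\mathbf Z')\le1$, and suppose that $D(\mathbf Z)=j\ge1$. By Lemma 3-1) and monotonicity,
$$Q_{a_0+j}(\mathbf Z)\le Q_{a_0+j-1}(\mathbf Z')\le Q_{a_0}(\mathbf Z')\le Q_{a_0-j+1}(\mathbf Z')\le Q_{a_0-j}(\mathbf Z).$$
Thus $J(\mathbf Z')=J(\mathbf Z)$ and $D(\mathbf Z')\ge j-1$. By symmetry, $D$ changes by at most one between neighboring inputs.

If the two inputs have the same cell, the release is a function of a Laplace mechanism with parameter $\varepsilon/3$. If their cells differ, both values of $D$ are zero, and each input releases a cell with probability $\delta/4$. Each of the two releases in step 1 is therefore $(\varepsilon/3,\delta/2)$-private.

For fixed $\bar J$, the last assertion of Lemma 3 shows that $\bar M$ changes by at most $5w/\ell$ between neighboring inputs. Step 2 is therefore $(\varepsilon/3,0)$-private. Composition gives $(\varepsilon,\delta)$-privacy.

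### C. Accuracy

Work on the event constructed in the proof of Theorem 1, at level $\beta/4$. Its complement has probability at most $\beta/4+3e^{-2n}\le\beta/2$. On this event, the interval
$$K=[Q_n(\mathbf Z),Q_b(\mathbf Z)]$$
has length at most $w$.

Let $\mathbf Z'$ be the corrupted input. By Lemma 3-1), $Q_a(\mathbf Z')\in K$ whenever $b+k\le a\le n-k$. For a partition with a cell containing $K$, it follows that
$$D(\mathbf Z')\ge\ell-k\ge\ell/2 .$$
By the assumption on $\ell$, this cell fails to be released with probability at most
$$\tfrac12\exp\big(\log(2/\delta)-\varepsilon\ell/6\big)\le\beta/4 .$$

Any released cell contains $Q_{a_0}(\mathbf Z')\in K$, so $\bar J\supseteq K$. No term of the average is clipped, and the output is $\hat\theta(\mathbf Z')$ plus the final noise. This noise exceeds
$$\frac{15w}{\ell\varepsilon}\log\frac4\beta$$
in absolute value with probability $\beta/4$. Theorem 1 and (2) now give item 1.

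### D. The lower bound

The terms $\sqrt{p/n}$ and $k\sqrt p/n$ follow from Appendix B. If $\varepsilon>1/4$, the remaining term is at most $4\sqrt{p/n}$, so we may assume $\varepsilon\le1/4$.

Let $m=\lfloor1/(4\varepsilon)\rfloor\ge1/(8\varepsilon)$ and $s=m/(n\sqrt{8p})$. By (7), clean samples from $P_0$ and $P_s$ can be coupled so that the expected number of differing rows is at most $m/8$. They then differ in more than $m$ rows with probability at most $1/8$.

Group privacy for $m$ rows gives, for every event $E$,
$$\mathbb P_s(\mathcal A\in E)\le\tfrac18+e^{m\varepsilon}\big(\mathbb P_0(\mathcal A\in E)+m\delta\big).$$
Suppose that $r<ps/2$, and take $E=(ps/2,\infty)$. Since $m\delta\le m\varepsilon\le1/4$, we obtain
$$\tfrac78\le\tfrac18+\tfrac38e^{1/4}<\tfrac58,$$
a contradiction. Hence
$$r\ge\frac{ps}2\ge\frac{\sqrt p}{32\sqrt2\,n\varepsilon},$$
which completes the proof of item 2. ∎
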